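\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Two-Reggeon Exchange to All Orders\\ and Rapidity Gaps between Jets}
\vskip 0.8cm
ABSTRACT
\end{center}
\begin{quote}\small
The two-reggeon amplitude for parton-parton elastic scattering, whose finite
part was known to thirteen loops, is resummed in each color channel of QCD and
used to compute the quasi-elastic fraction of two-jet events at an infrared
scale $\mu$. For $qq$ and $qg$ scattering the result is in closed form. For the
27-plet of $gg$ scattering it is a series which converges for
$-1/4<\alpha_sy/\pi<2/5$, and the leading singularities at both ends are found
exactly. The radius of convergence of the loop expansion is $2/3$ in the singlet
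and $1/4$ in the 27-plet.
\end{quote}

\section{Introduction}

When two partons scatter without exchanging color, the rapidity interval between
the resulting jets may stay empty. Such gaps were proposed as a tag of
Higgs-boson production through weak-boson fusion$^1$. QCD produces them as well,
by the exchange of two gluons, and they have been observed at the Tevatron and at
the LHC.

A measured gap always allows radiation below some scale $\mu$. Colored exchanges
then contribute to it, and the colorless exchange itself depends on $\mu$. The
elastic amplitude is therefore needed in every $t$-channel color representation,
with its $\mu$ dependence, and to all orders in $\alpha_s y$, where $y$ is the
rapidity interval. Here we obtain it for the exchange of two reggeized gluons.

\section{Rapidity Gaps}

Del Duca$^2$, following his work with Tang, computed the ratio
\begin{equation}
R(\mu)=\frac{\sigma_{singlet}+\sigma_{octet}}{\sigma_{tot}} \label{old}
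\end{equation}
in the BFKL theory$^{3,4}$. The denominator is the Mueller-Navelet cross
section$^5$. The octet term comes from one reggeized gluon, with virtual
corrections cut off at $\mu$. The singlet term is that of Mueller and Tang$^6$,
which has $\mu=0$ and zero conformal spin.

Bartels {\it et al.}$^7$ explained the Mueller-Tang prescription, and Motyka,
Martin and Ryskin$^8$ added the higher conformal spins at $\mu=0$. The leading
logarithms of $\mu$ were summed by Oderda and Sterman$^9$. Forshaw, Kyrieleis and
Seymour$^{10}$ matched the two resummations through $O(\alpha_s^5)$, and
interpolated between them beyond that order. Next-to-leading impact factors have
since been included in the singlet cross section$^{11}$.

The most complete results for general color are due to Caron-Huot, Gardi,
Reichel and Vernazza. They summed the infrared poles of the two-reggeon amplitude
to all orders$^{12}$ and computed its finite part to thirteen loops$^{13}$,
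leaving the resummation of that part open. With Pad\'e approximants in
$x=\alpha_sy/\pi$ they placed the nearest singularity at $x\simeq-2/3$ for the
singlet and at $x\simeq-4/17$ for the 27-plet.

We resum the finite part. In the singlet we show that the loop series is the
amplitude of ref.~8 minus an explicit soft term, which matches the two
resummations to all orders at the amplitude level. In the 27-plet, where the
eigenfunctions are unknown, we construct the sum directly. The first Pad\'e
estimate turns out to be exact, while the second must be replaced by $-1/4$. We
also find that the 27-plet amplitude diverges at a finite physical rapidity,
$x=2/5$.

\section{Jet Cross Sections}

Let $\hat t=-p^2$ and $y=\ln(\hat s/p^2)$, with fixed coupling and $N=3$ colors.
As in ref.~2, the quasi-elastic cross section is the square of the elastic
amplitude with the virtual gluons below $\mu$ removed. We remove them by
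$\overline{\rm MS}$ subtraction at the scale $\mu$, and keep the leading tower of
logarithms in each signature. Two reggeons couple to the partons in the channels
$1$, $8$ and $27$, with Casimir $T^2=0,3,8$. We set
\[
c_1=2N-T^2,\qquad c_2=N-T^2,\qquad a=c_1x,\qquad b=c_2x .
\]
If $M_0$ is the Born amplitude, the subtracted amplitudes of odd and even
signature are
\[
M^{(-)}=(\mu/p)^{Nx}M_0,\qquad M^{(+)}=-i\alpha_s\,A\;{\bf T}^2_{s-u}M_0 ,
\]
where ${\bf T}^2_{s-u}=({\bf T}_s^2-{\bf T}_u^2)/2$ and $A$ is a number in each
channel. The octet is known from the bootstrap,
$A_8=(\mu/p)^{Nx}\ln(p/\mu)$. In the other two channels
\begin{equation}
A=\Phi(x)\Big(\frac\mu p\Big)^{T^2x}-\frac{G(x)}{b}\Big(\frac\mu p\Big)^{Nx}.
\label{A}
\end{equation}
The entire function $G$ is the soft anomalous dimension of ref.~12,
\begin{equation}
G=\oint\frac{d\epsilon}{2\pi i\,\epsilon}\,\frac{e^{b/2\epsilon}}{D(\epsilon)},
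\qquad
D=1-\frac N{c_2}\left[\frac{\Gamma^3(1-\epsilon)\Gamma(1+\epsilon)}
{\Gamma(1-2\epsilon)}-1\right], \label{G}
\end{equation}
with the contour a small circle about the origin.

Our results concern $\Phi$, which we define below by its loop expansion. In the
singlet, where $b=3x$, the expansion continues analytically to all $x>0$, and its
sum is
\begin{equation}
\Phi_1=\frac1\pi\sum_{l=-\infty}^\infty\int_{-\infty}^\infty d\nu\,
\frac{(\nu^2+l^2)\;e^{2b[\psi(1)-\re\psi(1/2+|l|+i\nu)]}}
{[\nu^2+(l-\frac12)^2]\,[\nu^2+(l+\frac12)^2]} . \label{sing}
\end{equation}
The function $x\Phi_1$ is meromorphic. Its pole nearest to the origin is
\begin{equation}
\Phi_1\simeq\frac{e^{4\gamma}}{9\,(2+3x)}, \label{singpole}
\end{equation}
where $\gamma$ is Euler's constant.

In the 27-plet, $x\Phi_{27}$ is holomorphic in the strip $-1/4<\re x<2/5$. The
variable $\xi$ below maps the strip conformally onto the unit disk, so
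\begin{equation}
x\Phi_{27}=\sum_{n=0}^\infty a_n\xi^n,\qquad
\xi=\frac{\sin(10\pi x/13)}{\sin(10\pi(x+\frac12)/13)} \label{xi}
\end{equation}
converges geometrically at every point of the strip. The coefficient $a_n$ is
obtained by re-expanding the first $n$ loops. The strip cannot be widened, since
along the real axis
\begin{align}
\lim_{x\to-1/4}(1+4x)^{3/2}\,\Phi_{27}
&=\frac{e^{-\gamma/2}\,\Gamma(3/2)}{4\,\Gamma^2(5/4)}, \label{UV}\\
\lim_{x\to2/5}(2-5x)\,\Phi_{27}
&=\frac{4e^{4\gamma/5}\,\Gamma^4(6/5)}{\Gamma^2(12/5)} . \label{IR}
\end{align}
Since $G$ is entire, the loop expansions of $A_1$ and $A_{27}$ have radii of
convergence exactly $2/3$ and $1/4$, for every $\mu>0$.

The two signatures differ in phase by $i$ and do not interfere. For partons $i,j$
with Casimirs $C_i,C_j$ the cross section is
\begin{equation}
\frac{d\hat\sigma_{ij}}{d\hat t}=\frac{\pi\alpha_s^2C_iC_j}{2\hat t^2}
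\left[\Big(\frac\mu p\Big)^{6x}
+\alpha_s^2\big(w_1A_1^2+w_8A_8^2+w_{27}A_{27}^2\big)\right]. \label{xs}
\end{equation}
To find the weights, note that the color factor of ${\bf T}^2_{s-u}M_0$ is
$2S_i^{ab}S_j^{ab}$, with $S^{ab}=\frac12\{T^a,T^b\}$. The normalized trace of
$S^{ab}S^{cd}$ has eigenvalues $e_{1,8,27}=(2/9,5/72,0)$ for a quark and
$(9/8,9/32,1/8)$ for a gluon. A channel of dimension $d$ thus has
$w_d=32\,d\,e_d^ie_d^j/(C_iC_j)$:
\[
(w_1,w_8,w_{27})=\Big(\frac89,\frac{25}{36},0\Big)_{qq},\qquad
\Big(2,\frac54,0\Big)_{qg},\qquad\Big(\frac92,\frac94,\frac32\Big)_{gg}.
\]
The next four sections derive (\ref{A})--(\ref{IR}).

\section{The Infrared Subtraction}

Let the reggeons carry the complex transverse momenta $k$ and $p-k$, and put
$k/(k-p)=e^w$, $w=\tau+i\phi$. A reggeon is soft at either end of this cylinder,
and $w=0$ is $k=\infty$. We write
$\la\Psi,\Psi'\ra=\int d^2w\,\Psi\Psi'/4\pi$ and
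$\|\Psi\|^2=\la\bar\Psi,\Psi\ra$. In these variables the two-dimensional wave
function of ref.~13 is $\Omega=e^{xH}1$, with the symmetric Hamiltonian
\begin{gather}
H=-\tfrac12c_1E-c_2V,\qquad V=\ln(2\cosh\tau-2\cos\phi),\nonumber\\
(E\Psi)(w)=\int d^2w'\,K(w')\,[\Psi(w)-\Psi(w+w')],\qquad
K=\frac{\cos\phi}{2\pi(\cosh\tau-\cos\phi)} . \label{H}
\end{gather}
From $2\pi K=\coth|\tau|\sum_ne^{-|n\tau|+in\phi}-1$ one finds that on
$e^{\sigma\tau+in\phi}$ the operator $E$ has the familiar adjoint eigenvalue
\begin{equation}
E_n(\sigma)=\psi\Big(1+\frac{|n|+\sigma}2\Big)+\psi\Big(1+\frac{|n|-\sigma}2\Big)
-2\psi(1)-\frac{2|n|}{n^2-\sigma^2}. \label{En}
\end{equation}
At the ends $V\to|\tau|$, and there the evolution is solved by $g\,e^{-b|\tau|}$,
where
\begin{equation}
g(x)=\exp\Big[-\frac{c_1}{2c_2}\int_0^bd\sigma\,E_0(\sigma)\Big]
=\left[e^{-\gamma b}\,\frac{\Gamma(1-b/2)}{\Gamma(1+b/2)}\right]^{c_1/c_2}.
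\label{g}
\end{equation}
We define, order by order in $x$,
\begin{equation}
\Phi(x)=\frac gb+\la1,\ \Omega-g\,e^{-b|\tau|}\ra . \label{def}
\end{equation}

To obtain (\ref{A}) we rearrange the soft calculation of refs.~12 and 13, from
which we take the following facts. In $4-2\epsilon$ dimensions the unsubtracted
$A$ equals $(X/x)\,e^{T^2X/2\epsilon}I(X)$, where $X=xB_0(\mu/p)^{2\epsilon}$ and
\[
B_j=e^{\epsilon\gamma}\,
\frac{\Gamma(1-\epsilon)\Gamma(1+\epsilon+j\epsilon)\Gamma(1-\epsilon-j\epsilon)}
{\Gamma(1+j\epsilon)\Gamma(1-2\epsilon-j\epsilon)} .
\]
Here $I(X)$ is the dimensionally regularized form of $\la1,e^{XH}1\ra$. The wave
function is finite at each order as $\epsilon\to0$, so poles arise only from the
two ends. For $\ell=\ln(p^2/k^2)\gg1$, up to powers of $k/p$, the measure is
$(B_{-1}/4B_0)\,e^{\epsilon\ell}d\ell$ and the Hamiltonian acts as
\[
e^{j\epsilon\ell}\ \longmapsto\
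\frac{c_2-q_je^{\epsilon\ell}}{2\epsilon}\,e^{j\epsilon\ell},\qquad
q_j=c_2-c_1(1-B_j/B_0).
\]

The soft wave function is therefore
\[
e^{c_2X/2\epsilon}\sum_{j\ge0}\frac{q_0\cdots q_{j-1}}{j!}
\Big(-\frac{Xe^{\epsilon\ell}}{2\epsilon}\Big)^j .
\]
Integrate it over $\ell>2\tau_0$ at $\epsilon<0$, and double the result to count
both ends. Since $B_0q_{-1}/B_{-1}=c_2D$, this gives
$(\tilde\Omega-e^{c_2X/2\epsilon})/(c_2XD)$, where $\tilde\Omega$ is the same
series at $\ell=2\tau_0$ with each $q_j$ replaced by $q_{j-1}$. Now
$(q_j-c_2)/\epsilon$ is a power series in $\epsilon$ and
$j\epsilon=\partial_\ell$, so the replacement changes the Hamiltonian by
$O(\epsilon)$. Hence $\tilde\Omega\to g\,e^{-b\tau_0}$. Adding the rest of the
integral, which is finite, we get
\[
I(X)=\Phi(X)-\frac{e^{c_2X/2\epsilon}}{c_2XD}+O(\epsilon).
\]

Put $\Delta=(X-x)/2\epsilon$, which tends to $x\ln(\mu/p)$. At this accuracy
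minimal subtraction$^{12,13}$ multiplies $A$ by $e^{-T^2x/2\epsilon}$ and adds
pure poles times the one-reggeon factor $e^{N\Delta}$. The multiplication gives
\[
\Phi\,e^{T^2\Delta}-e^{N\Delta}\,\frac{e^{b/2\epsilon}}{bD}+O(\epsilon),
\]
and removing the poles of $e^{b/2\epsilon}/D$ leaves $G$. This is (\ref{A}).

\section{The Resummation of the Ladder}

In the 27-plet $H=E+5V$ is unbounded both above and below, and in no channel is
the source $1$ normalizable. We handle both difficulties by following the
smoothness and the decay of the wave function as it evolves. The analytic tools
are standard$^{14}$.

For $|s|,|\delta|<1$, let ${\cal H}_{s,\delta}$ be the space with norm
\[
\|\Psi\|_{s,\delta}=\|W\Psi\|,\qquad W=\Lambda^s\cosh^\delta\tau,\qquad
\Lambda=(16-\nabla^2)^{1/2}.
\]
Its dual is ${\cal H}_{-s,-\delta}$. We claim that the series $e^{xH}$, continued
along $[0,x]$, is a bounded map from ${\cal H}_{s,\delta}$ to
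${\cal H}_{s',\delta'}$ if all four indices lie in $(-1,1)$ and
\begin{equation}
s'-s\le\re a-2\max(\re b,0),\qquad \delta'-\delta\le\re b . \label{map}
\end{equation}
The map is holomorphic in $x$ where both inequalities are strict. The proof uses
three estimates.

First, by (\ref{En}) the operator $E-2\ln\Lambda$ is bounded. The difference
$\cosh^\delta\!\tau\,E\cosh^{-\delta}\!\tau-E$ is the integral over $w'$, with
weight $-K(w')$, of a translation by $w'$ followed by multiplication by
\[
\chi(\tau)=[\cosh\tau/\cosh(\tau+\tau')]^\delta-1 .
\]
We have $|\chi|\le e^{|\delta\tau'|}-1$ and
$|\partial_\tau\chi|\le\min(|\tau'|,2)\,e^{|\delta\tau'|}$. On ${\cal H}_{s,0}$
the multiplication has norm at most $\sup|\chi|+\frac14\sup|\partial_\tau\chi|$.
This is immediate for $s=1$, and follows for $|s|<1$ by duality and
interpolation. Also $K=O(|w|^{-2})$ at the origin, and
$\int d\phi\,|K|=(4/\pi)e^{-|\tau|}+O(e^{-2|\tau|})$ at the ends. As $12/\pi<4$,
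\begin{equation}
\|WEW^{-1}-2\ln\Lambda\|\le C+\frac4{1-|\delta|}. \label{est1}
\end{equation}

Second, $WVW^{-1}-V=\Lambda^sV\Lambda^{-s}-V$ is bounded, locally uniformly in
$s$. To see this, let $0\le\vartheta\le1$ be a smooth radial cutoff, equal to 1
for $|w|\le1/2$ and to 0 for $|w|\ge1$. All derivatives of
$V-\vartheta\ln|w|^2$ are bounded, so this part contributes a pseudodifferential
operator of order $-1$. The Fourier transform of $\vartheta\ln|w|^2$ at momentum
$P$ is $O(\Lambda_P^{-2})$, where $\Lambda_P^2=16+P^2$. Its contribution has a
kernel bounded by
\[
C\,\Lambda_{P-P'}^{-2}\,\big|(\Lambda_P/\Lambda_{P'})^s-1\big| .
\]
Integrate this kernel, or its transpose, against $\Lambda_{P'}^{-1}$. For $|s|<1$
each of the regions $|P'|<|P|/2$, $|P'|\sim|P|$ and $|P'|>2|P|$ gives
$O(\Lambda_P^{-1})$. In the middle region one uses that the last factor is
$O(|P-P'|/\Lambda_P)$. Schur's test then gives the bound.

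Third, Hardy's inequality reads $\||w|^{-\eta}\Psi\|\le C\|\Lambda^\eta\Psi\|$
for $0\le\eta\le1/2$. At $\eta=1/2$ it gives $1+1/|w|\le C\Lambda$. The logarithm
is operator monotone, and $|\tau|-V-2\ln(1+1/|w|)$ is a bounded function, so
\begin{equation}
-C\le|\tau|-V\le2\ln\Lambda+C . \label{est3}
\end{equation}

Now let $\dot\Psi=xH\Psi$ for $0\le t\le1$, and let the indices of $W$ move
linearly from $(s,\delta)$ to $(s',\delta')$. The vector $W\Psi$ evolves with
$\dot WW^{-1}+xWHW^{-1}$. Up to a bounded operator, its hermitian part is
\[
(s'-s-\re a)\ln\Lambda+(\delta'-\delta-\re b)\,|\tau|+\re b\,(|\tau|-V).
\]
By (\ref{map}) and (\ref{est3}) this is bounded above. Hence
$\|\Psi(1)\|_{s',\delta'}\le C\|\Psi(0)\|_{s,\delta}$.

It remains to construct the solution. The first two estimates and Hardy's
inequality show that $H$ maps ${\cal H}_{s,\delta}$ to
${\cal H}_{s-\eta,\delta-\eta}$ with norm at most $C/\eta$. Between the same
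spaces $H^n$ then has norm at most $(Cn/\eta)^n$, and the exponential series
converges for $|x|<\eta/eC$. Fix $\eta$ much smaller than the distance of the
indices from $\pm1$, and cut $[0,x]$ into sufficiently short equal steps. For
smooth data of compact support, the series solves one step with regularity to
spare, so the bound just proved applies. By density each step extends to a
bounded map between consecutive spaces on the path. It is holomorphic in $x$ when
(\ref{map}) is strict, being locally bounded and holomorphic on a dense set. The
product of the steps is $e^{xH}$, which proves the claim. We have also found a
dense set of analytic vectors, so $H$ is essentially self-adjoint by Nelson's
theorem.

We apply this to (\ref{def}). Let $h(\tau)$ be smooth, even and equal to $|\tau|$
for $|\tau|\ge1$. For $|\re b|<2$ set $\Omega_0(x)=g\,e^{-bh}$ and
\begin{equation}
r(x)=(H-\partial_x)\Omega_0=-c_2(V-h)\Omega_0-\tfrac12c_1[E-E_0(b)]\Omega_0 .
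\label{r}
\end{equation}
For $|\tau|\ge1$, the function $V-h=-2e^{-|\tau|}\cos\phi+O(e^{-2|\tau|})$ has
zero angular average. On functions of $\tau$ alone $E$ has the kernel
$\coth|\tau|-1$, and $E-E_0(b)$ annihilates $e^{\pm b\tau}$. Subtracting from
$\Omega_0$ the exponential appropriate to each end, we see that the second term
of (\ref{r}) and its derivative are
\begin{equation}
O\big(g\,e^{-2|\tau|}/(2-|\re b|)\big) \label{tail}
\end{equation}
for bounded $b$. At $w=0$ the singularity of $r$ is logarithmic. Thus
$r\in{\cal H}_{s,\delta}$ for all $s<1$ and $\delta<\min(1,1+\re b)$.

For small $x$ we have $\Omega=\Omega_0+\int_0^xdt\,e^{(x-t)H}r(t)$. Insert this
in (\ref{def}), move the exponential onto the source $1$, and use the same
identity again. The result is
\begin{align}
\Phi={}&\frac gb+g\int_0^1d\tau\,(e^{-bh}-e^{-b\tau})
+\int_0^xdt\,\la\Omega_0(x-t),r(t)\ra\nonumber\\
&+\int_0^xdt\int_0^{x-t}dt'\,\la r(t'),\,e^{(x-t-t')H}r(t)\ra . \label{master}
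\end{align}
In the third term the $\phi$ integral is done first. By (\ref{tail}) that term is
holomorphic for $|\re b|<2$.

In the last term we may take $s$ and $-s'$ arbitrarily close to 1. If
$\re b\le0$, we may take $\delta$ and $-\delta'$ arbitrarily close to
$1+\re c_2t$ and $1+\re c_2t'$, and the second condition (\ref{map}) reduces to
$\re b>-2$. If $\re b>0$, it holds with $\delta=-\delta'=1/2$. Therefore
(\ref{master}) sums the loop expansion, and $x\Phi$ is holomorphic, for
\[
|\re b|<2,\qquad \re a-2\max(\re b,0)>-2 .
\]
The argument holds for any $N$ and any $T^2\ne N$. In the 27-plet $a=-2x$ and
$b=-5x$, so the domain is $-1/4<\re x<2/5$. This proves (\ref{xi}).

The source $1$ lies in ${\cal H}_{s,\delta}$ for every $\delta<0$. For $\re b>0$
the subtraction in (\ref{def}) therefore cancels, and (\ref{map}) gives the
continuation
\begin{equation}
\Phi=\la1,e^{xH}1\ra\qquad\mbox{for}\quad \re b>0,\quad T^2\re x>-2 .
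\label{direct}
\end{equation}

\section{The Color Singlet}

For $T^2=0$ and $x>0$, the operator $e^{xH}$ is the non-forward BFKL Green
function. Lipatov$^4$ expanded it in the Fourier transforms of the functions
\[
\left|\frac{\rho_{12}}{\rho_1\rho_2}\right|^{1+2i\nu}
e^{in\arg(\rho_{12}/\rho_1\rho_2)},
\]
with the weight and eigenvalue that appear in (\ref{sing}) at $l=n/2$. By
(\ref{map}), cutting the source off at $|\tau|=\tau_0$ changes $e^{xH/2}1$ by a
vector whose norm vanishes as $\tau_0\to\infty$. We may thus evaluate
$\Phi_1=\|e^{xH/2}1\|^2$ mode by mode, integrating each eigenfunction over
$k\ne0,p$.

These integrals are known$^{7,8}$. An eigenfunction vanishes at $\rho_1=\rho_2$,
so its full transform integrates to zero. The integral over $k\ne0,p$ is then
minus the weight of the terms $\delta^2(k)$ and $\delta^2(p-k)$, which come from
$\rho_1\to\infty$ and $\rho_2\to\infty$. These are the Mueller-Tang terms. They
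cancel for odd $n$, and their sum over even $n$ is eq.~(14) of ref.~8. That
equation states that the Green function with initial value
$\delta^2(k-k')/[k^2(p-k)^2]$, integrated over $k$ and $k'$, is $4\pi/p^2$ times
the right side of (\ref{sing}). Since $d^2w=p^2d^2k/[k^2(p-k)^2]$,
eq.~(\ref{direct}) gives (\ref{sing}).

To continue it to negative $b$, put $\lambda=l+i\nu$. The summand is even in
$\lambda$, and for $l\ge0$ it equals $Q(\lambda)Q(\bar\lambda)$, where by
Stirling's formula
\[
Q(\lambda)=\frac{\lambda\,e^{b[\psi(1)-\psi(1/2+\lambda)]}}{\lambda^2-1/4}
\sim e^{-\gamma b}\lambda^{-1-b}\sum_{j\ge0}Q_j(b)\,\lambda^{-2j}.
\]
The $Q_j$ are polynomials, with $Q_0=1$ and $Q_1=(6-b)/24$. Subtract finitely
many terms of the product, cut off smoothly near $\lambda=0$. With enough
subtractions the remainder is holomorphic in any given right half-plane of $b$.
By Poisson summation, replacing the sum over $l$ by an integral changes each
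subtracted term by an entire function. The angular integral in the $\lambda$
plane keeps only the diagonal products, which give $e^{-2\gamma b}Q_j^2/(b+2j)$
plus an entire function. So $\Phi_1$ has at most simple poles, at
$b=0,-2,-4,\dots$, and $Q_1(-2)=1/3$ gives (\ref{singpole}).

\section{The 27-plet}

We begin with the end $x=-1/4$, which is controlled by $w\to0$. For $0<t<1/8$
write $\Omega_t=e^{-tH}1$, with $H=E+5V$. Then $\Phi_{27}(-2t)=\|\Omega_t\|^2$ by
(\ref{direct}). We compare $H$ with the operator on the plane
\[
H_0=\ln(-\nabla^2/4)+2\gamma+5\ln|w|^2 .
\]
On $|w|^{-2\beta}e^{in\arg w}$ it acts as $4\ln|w|^2-\omega_n(\beta)$, where
\[
\omega_n(\beta)=2\psi(1)-\psi(\beta+|n|/2)-\psi(1-\beta+|n|/2).
\]
So $H_0$ is unitarily equivalent to $4\ln|w|^2$. The evolution $e^{-tH_0}$ shifts
$\beta$ to $\beta+4t$ and multiplies by
$\exp\frac14\int_\beta^{\beta+4t}\omega_n$. Put $d=1/2-4t$. For
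$0<\re\beta\le1/2$ we have
$\re\omega_n(\beta)\le\omega_0(\re\beta)\le C+1/\re\beta$. Plancherel's theorem
on the line $\re\beta=d$ then gives
\begin{equation}
\|e^{-tH_0}\Psi\|\le C\,d^{-1/4}\,\big\||w|^{2d-1}\Psi\big\| . \label{prop}
\end{equation}
For $n=0$ the multiplier is $U(\beta+4t)/U(\beta)$, with
$U^4=e^{-2\gamma\beta}\Gamma(1-\beta)/\Gamma(\beta)$. The Mellin transform of the
cutoff $\vartheta$ is $1/\beta$ plus an entire function, and it decreases rapidly
along vertical lines. Hence, as $d\to0$,
\begin{equation}
\|e^{-tH_0}\vartheta\|^2\simeq\frac{e^{-\gamma/2}}{8\pi}
\int_{-\infty}^\infty\frac{d\nu}{(d^2+\nu^2)^{5/4}}
=\frac{e^{-\gamma/2}\,\Gamma(3/2)}{4\,\Gamma^2(5/4)}\,(2d)^{-3/2}. \label{model}
\end{equation}

We must show that the difference between $H$ and $H_0$ does not affect this term.
The function $\vartheta\Omega_t$ obeys
$(\partial_t+H_0)\vartheta\Omega_t=J_t$, with
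$J_t=(H_0\vartheta-\vartheta H)\Omega_t$. Both $E$ and
$\ln(-\nabla^2/4)+2\gamma$ are a sum of three pieces: the operator (\ref{H}) with
$K=1/\pi|w|^2$ truncated at $|w|=1$, a constant, and a convolution with a
square-integrable kernel. The constants are equal, because the two symbols agree
at large momentum. The commutator of $\vartheta$ with the truncated operator has
a compactly supported kernel of order $1/|w-w'|$, which vanishes when
$|w|,|w'|\le1/2$. Finally, $V-\ln|w|^2=O(|w|^2)$. It follows that
$\|J_t\|\le C\|\Omega_t\|$, and that
$|J_t|\le C\|\Omega_t\|+C|w|^2|\Omega_t|$ for $|w|<1/4$. Therefore
\[
\big\||w|^{2d'-1}J_t\big\|\le C\,d'^{-1/2}\|\Omega_t\|,\qquad 0<d'\le1/2 .
\]
Integrating the equation for $\vartheta\Omega_t$ with the help of (\ref{prop}),
we find
\[
\|\vartheta\Omega_t-e^{-tH_0}\vartheta\|
\le C\int_0^tdt'\,(d+4t')^{-3/4}\|\Omega_{t'}\| .
\]
Since $\|\Omega_{t'}\|^2=O(1/t')$ at small $t'$, the range $t'<1/16$ contributes
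$O(d^{-1/4})$.

On functions supported in $|w|\ge1/2$ the operator $H$ is bounded below, and
$[H,\vartheta]$ is bounded. This gives
$\partial_t\|(1-\vartheta)\Omega_t\|\le C\|\Omega_t\|$. Combining the two parts,
for $t>1/16$,
\[
\Big|\,\|\Omega_t\|-\|e^{-tH_0}\vartheta\|\,\Big|
\le C\,d^{-1/4}+C\int_{1/16}^tdt'\,\|\Omega_{t'}\| .
\]
The norm $\|e^{-tH_0}\vartheta\|=O(d^{-3/4})$ is integrable up to $t=1/8$. By
Gronwall's inequality the last integral stays bounded. Thus $\|\Omega_t\|^2$ has
the leading behavior (\ref{model}), and $2d=1+4x$ gives (\ref{UV}).

The Taylor coefficients of $(1+4x)^{-3/2}$ have ratios $-4(1+\frac1{2n})$, close
to $-4.2$ at the highest orders of ref.~13. This is consistent with the slightly
nearer pole found there by Pad\'e approximants.

The end $x=2/5$ is controlled by the soft regions. Put $\eta=2-5x$ and
$\theta=c_1/2c_2=1/5$, and in (\ref{master}) set $u=5t$, $v=5t'$. By (\ref{g}),
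$g(t)=O((2-u)^{2/5})$. The first two terms of (\ref{master}) are bounded as
$\eta\to0$. So is the third, whose integrand is $O([u(2-u)]^{-3/5})$ by
(\ref{tail}).

In the last term we use (\ref{map}) with
\[
s=-s'=\tfrac12,\qquad \delta=1-u-\eta/2,\qquad -\delta'=1-v-\eta/2 .
\]
Eqs.~(\ref{r}) and (\ref{tail}) give
$\|r(t)\|_{s,\delta}\le C\eta^{-1/2}(2-u)^{-3/5}$, and likewise for $r(t')$. In
the bound on the evolution only (\ref{est1}) depends on $\delta$. The norm of the
evolution is therefore at most
\[
C\exp\Big(\frac45\int_{\delta'}^{\delta}\frac{d\sigma}{1-|\sigma|}\Big)
\le C\,(uv)^{-4/5}.
\]
So $\eta$ times the integrand has an integrable bound independent of $\eta$, and
we may take the limit at fixed $u,v>0$ with $u+v<2$.

The most slowly decaying part of $r(t)$ is $2c_2g(t)\cos\phi\,e^{-(1-u)h}$. We
evolve it approximately as
\[
Y=2c_2g(t)\cos\phi\;e^{-\sigma h}\exp\Big[\theta\int_\sigma^{1-u}E_1\Big],
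\]
where $\sigma$ falls at the rate $d\sigma/dx=-5$ from $1-u$ to $v-1+\eta$. This
range stays away from $\pm1$. As in (\ref{r}), the error $(H-\partial_x)Y$ is
$O(e^{-|\tau|})+O(e^{-(1+\sigma)|\tau|})$, so it decays faster than $Y$ by a
fixed exponent. The omitted parts of $r(t)$ and $r(t')$ gain a fixed exponent
too. For all these terms (\ref{map}) can be met with indices independent of
$\eta$, so they remain bounded. What is left is a multiple of
$\la\cos\phi,e^{-\eta h}\cos\phi\ra=1/(2\eta)+O(1)$. As $E_1$ is even,
\[
\lim_{\eta\to0}\eta\,\Phi=2\int_{u+v<2}du\,dv\,F(u)F(v),
\]
where, by (\ref{En}) and (\ref{g}),
\[
F(u)=\exp\Big[\theta\int_0^uE_0+\theta\int_0^{1-u}E_1\Big]
=\Big[\frac{e^{2\gamma}u(2-u)}4\Big]^\theta .
\]
Because $F(u)=F(2-u)$, the triangle gives half of the square $[0,2]^2$. Hence
\begin{equation}
\lim_{\eta\to0}\eta\,\Phi=\Big(\int_0^2du\,F\Big)^2
=\frac{4e^{4\gamma\theta}\,\Gamma^4(1+\theta)}{\Gamma^2(2+2\theta)},
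\label{res}
\end{equation}
which at $\theta=1/5$ is (\ref{IR}).

Two other values of $\theta$ provide checks. At the singlet value $\theta=1$,
eq.~(\ref{res}) gives $e^{4\gamma}/9$, the residue (\ref{singpole}) found
independently from the conformal spins. At $\theta=0$ we have $\Omega=e^{-bV}$,
and (\ref{direct}) is a complex beta integral,
\[
\Phi=\frac{\Gamma^2(1+b/2)\,\Gamma(1-b)}{b\,\Gamma^2(1-b/2)\,\Gamma(1+b)} .
\]
Its residue at $b=-2$ is 4, again in agreement with (\ref{res}).

\section{The Evaluation of the Ratio $R(\mu)$}

For tagging jets with transverse momentum above $m$ and momentum fractions
$x_A,x_B$, eq.~(\ref{old}) is replaced by
\begin{equation}
R(\mu)=\frac1{\sigma_{tot}}\sum_{ij}\int_{m^2}dp^2\;x_Af_i(x_A)\,x_Bf_j(x_B)\,
\frac{d\hat\sigma_{ij}}{d\hat t}. \label{R}
\end{equation}
The $f_i$ are the parton densities, $\sigma_{tot}$ is taken at the same jet
rapidities, and the partonic cross section is given by (\ref{A})--(\ref{xs}). The
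result of ref.~2 for $\mu\ll m$ is recovered by dropping $A_8$, $A_{27}$, the
soft term $G_1$, and all terms of (\ref{sing}) with $l\ne0$.

The singlet amplitude now has its full dependence on the subtraction scale,
\[
A_1=\Phi_1\big[1-\kappa\,(\mu/p)^{b}\big],\qquad \kappa=\frac{G_1}{b\,\Phi_1}.
\]
The strongly ordered approximations of refs.~8 and 10 amount to $b\Phi_1=G_1=1$,
so that $\kappa=1$. The exact $\kappa$ tends to zero exponentially with $y$.
Indeed, the logarithm of the ratio of Gamma functions in (\ref{G}) is
$-\sum_{k\ge3}\zeta(k)[2^k-3-(-1)^k]\epsilon^k/k$. On $|\epsilon|=1/4$ its
modulus is below $\zeta(3)(\ln2-5/8)$, which gives $|G_1|\le1.1\,e^{2b}$. On the
other hand $\Phi_1$ exceeds its $l=0$ term, which grows like
$b^{-3/2}e^{4b\ln2}$, and $4\ln2>2$. The relative correction to the $\mu=0$
singlet cross section is therefore $O((\mu/p)^{3\alpha_sy/\pi})$, uniformly in
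$y$ for $\mu\le p$.

The $qq$ and $qg$ terms of (\ref{R}) are determined for all $y$. The $gg$ term is
determined for $y<2\pi/(5\alpha_s)$, which is about 7.4 at $\alpha_s=0.17$. At
that rapidity the subtracted 27-plet amplitude diverges for every $\mu>0$, in
spite of its Sudakov factor. There $8x=3x+2$, so the first term of (\ref{A}) has
the size of a $\mu^2/p^2$ correction to the second. This suggests that with a
physical cutoff such a power correction cancels the divergence. We have not shown
this, and we make no statement about the 27-plet at larger $y$.

These results are exact for the leading two-reggeon logarithms at fixed coupling.
The term $A_8^2$ in (\ref{xs}) is of the same order as corrections to one-reggeon
exchange which we have left out. A comparison with data would also need
next-to-leading corrections$^{11}$, the non-global and super-leading logarithms
due to radiation outside the gap$^{15}$, and the probability that the gap
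survives spectator interactions$^1$.

\section*{References}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item J.~D.~Bjorken, Phys. Rev. D47 (1993) 101.
\item V.~Del Duca, {\it Parton-Parton Elastic Scattering and Rapidity Gaps at SSC
and LHC Energies} (1993); V.~Del Duca and W.-K.~Tang, Phys. Lett. B312 (1993)
225.
\item E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov. Phys. JETP 45 (1977) 199;
I.~I.~Balitsky and L.~N.~Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
\item L.~N.~Lipatov, Sov. Phys. JETP 63 (1986) 904.
\item A.~H.~Mueller and H.~Navelet, Nucl. Phys. B282 (1987) 727.
\item A.~H.~Mueller and W.-K.~Tang, Phys. Lett. B284 (1992) 123.
\item J.~Bartels, J.~R.~Forshaw, H.~Lotter, L.~N.~Lipatov, M.~G.~Ryskin and
M.~W\"usthoff, Phys. Lett. B348 (1995) 589.
\item L.~Motyka, A.~D.~Martin and M.~G.~Ryskin, hep-ph/0110273.
\item G.~Oderda and G.~Sterman, Phys. Rev. Lett. 81 (1998) 3591.
\item J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour, hep-ph/0502086.
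\item M.~Hentschinski, J.~D.~Madrigal Mart\'{\i}nez, B.~Murdaca and A.~Sabio
Vera, arXiv:1406.5625 and 1409.6704; D.~Colferai, F.~Deganutti, T.~G.~Raben and
C.~Royon, arXiv:2304.09073.
\item S.~Caron-Huot, E.~Gardi, J.~Reichel and L.~Vernazza, arXiv:1711.04850,
building on S.~Caron-Huot, JHEP 05 (2015) 093.
\item S.~Caron-Huot, E.~Gardi, J.~Reichel and L.~Vernazza, arXiv:2006.01267; see
also arXiv:1912.10883.
\item For evolution in a scale of spaces, L.~V.~Ovsyannikov, Dokl. Akad. Nauk
SSSR 163 (1965) 819. For analytic vectors, E.~Nelson, Ann. Math. 70 (1959) 572.
For the sharp planar analog of (\ref{est3}), W.~Beckner, Proc. Amer. Math. Soc.
123 (1995) 1897.
\item M.~Dasgupta and G.~P.~Salam, Phys. Lett. B512 (2001) 323; J.~R.~Forshaw,
A.~Kyrieleis and M.~H.~Seymour, JHEP 08 (2006) 059.
\end{enumerate}

\end{document}
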